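\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pl}{\mathcal{P}_l}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp convergence rates of Neumann series of Bessel functions for solutions of perturbed Bessel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regular solution of $-u''+\bigl(l(l+1)/x^2+q(x)\bigr)u=\omega^2u$ has Neumann series representations whose truncation error can be bounded independently of $\omega$. We find the exact order of this error. For the series in the functions $j_{l+2n+1}(\omega x)$, and for potentials with $s$ locally integrable derivatives and a singularity of order $x^{-1-\alpha}$ at zero, it is $N^{-\min(s+1,\,11/6-2\alpha)}$. Uniform convergence holds if $x^{11/12}q\in L_1$, and $11/12$ cannot be increased. When the last term is halved, the order becomes $N^{-\min(s+1,\,2-2\alpha)}$ and uniform convergence holds whenever $xq\in L_1$ (for $l=-1/2$ both conditions carry a logarithmic weight). Corresponding estimates are proved for the series in $j_{2n}(\omega x)$.

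We also characterize the smooth potentials for which the convergence is faster than any power of $N$. For $l\ne0$ the potential $q(x)=x$ is not among them, contrary to statements in the literature.
\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
-u''+\left(\frac{l(l+1)}{x^2}+q(x)\right)u=\omega^2u,\qquad x\in(0,b],
\end{equation}
where $l\ge-1/2$, $\omega\in\mathbb C$, and the complex potential $q$ satisfies
\begin{equation}\label{cond}
x\tilde q(x)\in L_1(0,b),\qquad
\tilde q(x):=\begin{cases}|q(x)|,&l>-1/2,\\ (1-\log(x/b))|q(x)|,&l=-1/2.\end{cases}
\end{equation}
Let $j_k$ be the spherical Bessel function, $b_l(z):=zj_l(z)$, and let $u(\omega,x)$ be the solution with $u(\omega,x)\sim b_l(\omega x)$ as $x\to0$. For each $\lambda\in[0,l+1]$ it has an expansion
\begin{equation}\label{series}
u(\omega,x)=b_l(\omega x)+(\omega x)^\lambda\sum_{n=0}^\infty\beta_n(x)\,j_{l+1-\lambda+2n}(\omega x).
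\end{equation}
Up to normalization, the case $\lambda=l+1$ is the representation of Kravchenko, Torba and Castillo-P\'erez \cite{KTC}, and $\lambda=0$ is the later one of Kravchenko and Torba \cite{KT}. Denote by $u_N$ the result of keeping the terms $n\le N$, and by $u_N^*$ the same sum with the term $n=N$ halved. The quantities of interest are
\[
\E_N:=\sup_{0<x\le b,\ \omega>0}\frac{|u-u_N|}{(\omega x)^\lambda},\qquad
\E_N^*:=\sup_{0<x\le b,\ \omega>0}\frac{|u-u_N^*|}{(\omega x)^\lambda}.
\]

The main result is Theorem \ref{main}. It concerns the classes $\Q^{s,\alpha}$ of Section \ref{sec3}, in which $s$ counts derivatives and $\alpha$ measures the singularity at zero. For integer $\lambda$ it states that
\begin{equation}\label{intro}
\E_N=O\bigl(N^{-\min(s+1+\lambda,\;11/6-2\alpha+2\lambda)}\bigr),\qquad
\E_N^*=O\bigl(N^{-\min(s+1+\lambda,\;2-2\alpha+2\lambda)}\bigr).
\end{equation}
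None of the four exponents can be improved (Theorem \ref{sharp}). For non-integer $\lambda$ the bounds \eqref{intro} hold when $\alpha>0$, and for $\alpha<0$ they hold with $\alpha$ replaced by $0$.

In \cite[Theorems 4.3 and 5.1]{KTC} the error for $\lambda=l+1$ and $x^\alpha\tilde q\in L_1$, $0\le\alpha\le1$, is bounded by $N^{-(l+3/2-\alpha)}$. Under the same hypothesis we obtain $N^{-\min(l+2,\,2l+23/6-2\alpha)}$. The strongest results known to us for $\lambda=0$ are those of \cite{KT}; see also the preceding work \cite{KShT}. They require $x^\alpha\tilde q\in L_1$ with $\alpha<1/2$, and the estimates stated there for $q\in W_1^{2p-1}$ correspond to an error $N^{-p}$. Here the condition for uniform convergence is relaxed to $\alpha\le11/12$, which is best possible, and for $u_N^*$ to \eqref{cond} alone (Theorem \ref{conv}). Each derivative of $q$ gains a full power of $N$ instead of one half, until the behavior at zero takes over. For regular equations, where such series originate \cite{KNT}, the order $N^{-s-1}$ is known for $q\in W_2^s$ \cite{KT26}.

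The behavior at zero matters even for smooth potentials. For $q(x)=x$ and $\lambda=0$ we find
\begin{equation}\label{qx}
\beta_n(x)=(-1)^{n+1}n^{-5}\Bigl(\tfrac14l(l+1)x^3+o(1)\Bigr).
\end{equation}
Hence the faster than polynomial convergence asserted for all $C^\infty$ potentials in \cite{KTC} (integer $l$) and in \cite{KT} needs an additional hypothesis. Theorem \ref{smooth} gives the necessary and sufficient one. It also decides a conjecture of \cite{KT} on the transmutation kernel.

The earlier proofs rest on $L_2$ approximation of a transmutation kernel. We work instead on dyadic intervals of the variable $\omega$. On each of them the solution is written as a finite Neumann sum plus a superposition of wave packets, and the remainder of the series is estimated packet by packet. Several ingredients are borrowed. The form of the approximate solutions is that of Fitouhi and Hamza \cite{FH}, and the basic bounds for $u$ come from \cite{KST}. Christoffel--Darboux kernels for Neumann series are classical \cite{Wilkins,Varona}, and so is halving the last term of a trigonometric sum \cite{Zygmund}. The recurrence in Section \ref{sec6} is a variant of those in \cite{KTC,KT}.

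\section{The series and its remainder}

We have $u(\omega,x;q)=u(\omega x,1;q_x)$ with $q_x(y)=x^2q(xy)$. The norms of potentials used below are bounded on the family $q_x$, $0<x\le b$. It is therefore enough to prove the estimates for $x=b=1$, which we assume in the proofs unless $x$ is displayed. Constants $C,c>0$ depend only on $l,\lambda,b$, the fixed exponents, and an upper bound for the norm of $q$. Put
\begin{gather*}
\nu:=l+\tfrac12,\qquad m_n:=\nu+1-\lambda+2n,\qquad \phi_m(z):=j_{m-1/2}(z)=\sqrt{\tfrac{\pi}{2z}}J_m(z),\\
\varepsilon(\delta):=\int_0^1\tilde q(y)\min(y,\delta)\,dy.
\end{gather*}
By \cite[Lemma 2.2]{KST}, $\omega^{-l-1}u(\omega,1)$ is an even entire function and
\begin{equation}\label{kst}
|u(\omega,1)-b_l(\omega)|\le C\Bigl(\frac{|\omega|}{1+|\omega|}\Bigr)^{l+1}e^{|\im\omega|}\,\varepsilon(1/|\omega|).
\end{equation}
The proof there, by successive approximations, applies to complex $q$ and shows that $u$ depends analytically on $q$.

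Let $\mathcal B$ be the set of functions $g(z)=z^{m_0-1/2}g_0(z^2)$ with $g_0$ entire, such that $|g(z)|\le\epsilon_g(|z|)e^{|\im z|}$ for $|z|\ge1$, where $\epsilon_g$ decreases to zero. By Gegenbauer's theorem \cite[\S16.13]{Watson}, each $g\in\mathcal B$ has a unique locally uniformly convergent expansion $g=\sum\beta_n\phi_{m_n}$. Each $\beta_n$ is a finite linear combination of Taylor coefficients of $g_0$. The choice $g(z)=z^{-\lambda}(u(z,1)-b_l(z))$ gives \eqref{series}.

For $z>0$ define
\begin{gather*}
c_m[f]:=\frac{4m}{\pi}\int_0^\infty f(w)\phi_m(w)\,dw,\qquad T_m[f](z):=\int_0^\infty T_m(z,w)f(w)\,dw,\\
T_m(z,w):=\sqrt{zw}\,\frac{zJ_m(z)J_m'(w)-wJ_m'(z)J_m(w)}{z^2-w^2}.
\end{gather*}
Let $D_m:=\bigl(J_m(z)J_{m+2}(w)-J_{m+2}(z)J_m(w)\bigr)/(2m+2)$. The recurrence relations for Bessel functions give
\begin{align*}
D_m-D_{m+2}&=(z^{-2}-w^{-2})\,2(m+2)J_{m+2}(z)J_{m+2}(w),\\
D_m&=(z^{-2}-w^{-2})\bigl(\sqrt{zw}\,T_m(z,w)-mJ_m(z)J_m(w)\bigr).
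\end{align*}
Summing the first identity, we get for bounded compactly supported $f$
\begin{equation}\label{cd}
T_m[f]=\tfrac12c_m[f]\phi_m+\sum_{k\ge1}c_{m+2k}[f]\phi_{m+2k}.
\end{equation}
We shall often use the bounds $|J_m(w)|\le\min\bigl(1,(ew/2m)^m\bigr)$, $w>0$.

\begin{lemma}\label{contour}
Let $g\in\mathcal B$ and $m=m_N$. Then, with improper integrals,
\[
\beta_N=c_m[g],\qquad g-\sum_{n<N}\beta_n\phi_{m_n}-\tfrac12\beta_N\phi_m=T_m[g].
\]
If $m\ge1$ and $X\ge\max(m^2,2z)$, then
\begin{equation}\label{tail}
\Bigl|\int_X^\infty T_m(z,w)g(w)\,dw\Bigr|\le C\epsilon_g(X)\sqrt z\Bigl(\frac zX|J_m(z)|+|J_m'(z)|\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $F(w)=g(w)w^{-1/2}H_m^{(1)}(w)$. Since $H^{(1)}_m(e^{i\pi}w)=-e^{-i\pi m}H^{(2)}_m(w)$ and $m-m_0$ is even,
\[
F(w)+F(e^{i\pi}w)=2g(w)w^{-1/2}J_m(w),\qquad w>0.
\]
The same holds with $wH_m^{(1)\prime}$, $wJ_m'$ in place of $H_m^{(1)}$, $J_m$, and after multiplication by a rational function of $w^2$. By Cauchy's theorem, the integrals over $(X,X')$ in $c_m[g]$ and $T_m[g]$ are thus differences of integrals over the upper half-circles of radii $X$ and $X'$. For $\im w\ge0$ and $|w|\ge\max(1,m^2)$ one has, uniformly in $m$ \cite[\S10.17(iv)]{DLMF},
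\[
|H_m^{(1)}(w)|+|H_m^{(1)\prime}(w)|\le C|w|^{-1/2}e^{-\im w}.
\]
This proves the convergence of the integrals and \eqref{tail}.

Apply the same argument to $g-\sum_{n\le N}\beta_n\phi_{m_n}$. Now $F(w)=O(w)$ at zero, so we may let $X\to0$, and $c_m$ vanishes on this function. As $c_{m_k}[\phi_{m_n}]=\delta_{kn}$, we get $\beta_N=c_m[g]$. The identities for $D_m$ then show that the two sides of the second formula differ by a quantity independent of $N$. For fixed $z$ both sides tend to zero as $N\to\infty$. For the right side this follows from \eqref{cd} on $(0,4m^2)$ and from \eqref{tail} beyond.
\end{proof}

\section{The regular solution on a dyadic interval of frequencies}\label{sec3}

Let $\Pl$ be the linear span of the monomials $x^j$ such that either $j$ is even, or $l$ is an integer and $j\ge2l+1$. It is an algebra. It is also invariant under the map $B\mapsto B''-2lB'/x$, which sends $x^j$ to $j(j-2l-1)x^{j-2}$.

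For an integer $s\ge0$ and real $\alpha<1$, let $\Q^{s,\alpha}$ consist of the potentials $q=p+q_0$ with $p\in\Pl$, $q_0\in W^s_{1,\mathrm{loc}}(0,b]$ and
\[
[q_0]:=\sup_{0<h\le b}\ \sum_{j=0}^s\int_{h/2}^hy^{\alpha+j}|q_0^{(j)}(y)|\,dy<\infty.
\]
We may require $\deg p<-1-\alpha$. The decomposition is then unique, and $\max|p|+[q_0]$ is a Banach norm. By $\Q^{0,1}$ we denote the class \eqref{cond} with the norm $\int x\tilde q$. The classes grow with $\alpha$ and shrink with $s$.

For example, $x^\alpha\tilde q\in L_1$ implies $q\in\Q^{0,\alpha}$, and $x^{-1-\alpha}\in\Q^{s,\alpha}$ for all $s$. A potential from $W_1^s[0,b]$, $s\ge1$, always lies in $\Q^{s,\max(-s,-2)}$. It lies in $\Q^{s,-s}$ if its Taylor polynomial of degree $s-1$ at zero belongs to $\Pl$.

Let $I=[1/2,2]$ and $\Omega=\{\xi\in\mathbb C:\operatorname{dist}(\xi,I)<1/4\}$. For $R\ge1$ the weight
\[
w_R(t):=\min(1+|t|,R)^{s+1}
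\]
is submultiplicative. Hence the functions $F(\xi)=\int e^{i\xi t}d\mu(t)$, $\xi\in I$, form a Banach algebra with the norm $\|F\|_R:=\inf\int w_R\,d|\mu|$. We have $\|e^{i\xi t}\|_R\le w_R(t)$. If $F$ is analytic in $\Omega$, a smooth cutoff shows that $\|F\|_R\le C\sup_\Omega|F|$, uniformly in $R$. For $\Lambda\ge1$ put
\[
\|r\|_{\Lambda,R}:=\inf\bigl\{\|F_+\|_R+\|F_-\|_R:\ r(\Lambda\xi)=e^{i\Lambda\xi}F_+(\xi)+e^{-i\Lambda\xi}F_-(\xi)\text{ on }I\bigr\}.
\]
Write $b_k=(\mathcal H_k^++\mathcal H_k^-)/2$, where $\mathcal H^\pm_k(z)=\sqrt{\pi z/2}\,H^{(1,2)}_{k+1/2}(z)$. The functions $e^{\mp iz}\mathcal H_k^\pm$ and $e^{\mp iz}(\mathcal H_k^\pm)'$ are bounded for $\re z\ge1/4$. In particular,
\begin{equation}\label{bk}
\|\omega^{-k}b_{l+k}(\omega)\|_{\Lambda,R}\le C\Lambda^{-k}.
\end{equation}

\begin{proposition}\label{block}
Let $q\in\Q^{s,\alpha}$ with $-s<\alpha<1$. There are numbers $A_k^\delta$, $1\le k\le s$, $0<\delta\le1$, such that the function
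\[
r_\delta(\omega):=u(\omega,1)-b_l(\omega)-\sum_{k=1}^sA_k^\delta\,\omega^{-k}b_{l+k}(\omega)
\]
satisfies
\begin{equation}\label{blockest}
\|r_\delta\|_{\Lambda,R}\le C\delta^{1-\alpha}\qquad\text{for }1\le R\le\Lambda,\quad\delta=R/\Lambda.
\end{equation}
Moreover $|A_k^1|\le C$, and $A_k^\delta$ is independent of $\delta$ unless $k=1-\alpha$. In that case $|A_k^\delta-A_k^{\delta'}|\le C(1+|\log(\delta/\delta')|)$.

For $s=0$ and any $q$ satisfying \eqref{cond}, $\|u(\cdot,1)-b_l\|_{\Lambda,R}\le C\varepsilon(R/\Lambda)$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximate solutions.} Let $f_k(y)=\omega^{-k}\mathcal C_{l+k}(\omega y)$, where $\mathcal C$ is one of $b,\mathcal H^+,\mathcal H^-$. Then $f_k'=f_{k-1}-(l+k)f_k/y$. Suppose that $A_0=1$ and
\begin{equation}\label{rec}
2A_{k+1}'=qA_k-\mathcal D_kA_k,\qquad
\mathcal D_k:=\frac{d^2}{dy^2}-\frac{2(l+k)}y\frac d{dy}+\frac{k(2l+k+1)}{y^2}.
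\end{equation}
Substitution gives
\begin{equation}\label{res}
\Bigl(\frac{d^2}{dy^2}+\omega^2-\frac{l(l+1)}{y^2}-q\Bigr)\sum_{k=0}^sA_kf_k=-2A_{s+1}'f_s.
\end{equation}
Note that $\mathcal D_k(y^kB)=y^k(B''-2lB'/y)$. So for the potential $p$, integration from zero gives a solution $\mathring A_k=y^kB_k$ of \eqref{rec} with $B_k\in\Pl$. For the potential $q$ we take $A_k=\mathring A_k+E_k$, where $E_0=0$ and
\[
2E_{k+1}'=qE_k+q_0\mathring A_k-\mathcal D_kE_k.
\]
The constants of integration are fixed by $E_k(0)=0$ if $k<1-\alpha$, by $E_k(\delta)=0$ if $k=1-\alpha$, and by $E_k(1)=0$ if $k>1-\alpha$.

Put $|f|_{r,h}:=\sum_{j\le r}\int_{h/2}^hy^{j-1}|f^{(j)}|\,dy$. This norm controls $y^j|f^{(j)}(y)|$ on $[h/2,h]$ for $j<r$. Let $L(h)=1+|\log(h/\delta)|$, and let $L_k=1$ for $k<1-\alpha$ and $L_k=L$ otherwise. We claim that
\begin{equation}\label{Ek}
|E_k|_{s+2-k,h}\le Ch^{1-\alpha-k}L_k(h),\qquad 0\le k\le s+1,\quad 0<h\le1.
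\end{equation}
Indeed, $|q_0|_{s,h}\le Ch^{-1-\alpha}$ and $|q|_{s,h}\le Ch^{-2}$. If \eqref{Ek} holds for some $k\le s$, then $|E_{k+1}'|_{s-k,h}\le Ch^{-1-\alpha-k}L_k(h)$, and in particular
\begin{equation}\label{Ekp}
\int_{h/2}^h|E_{k+1}'|\,dy\le Ch^{-\alpha-k}L_k(h).
\end{equation}
Sum \eqref{Ekp} over the dyadic intervals between $h$ and the chosen point $0$, $\delta$ or $1$. For the points $0$ and $1$ the terms decrease geometrically away from $h$. For the point $\delta$ there are $O(L(h))$ bounded terms. This proves \eqref{Ek} for $k+1$.

Set $A_k^\delta:=A_k(1)$. The function $E_k'$ does not depend on $\delta$ for $k\le1-\alpha$, so the stated properties of these numbers follow from \eqref{Ekp}. From now on $\omega=\Lambda\xi$, $\xi\in\Omega$, and $\delta=R/\Lambda$.

\emph{Step 2: the interval $(0,1/\Lambda]$.} Let $U=\sum_{k\le s}A_kf_k$ and $\mathring U=\sum_{k\le s}\mathring A_kf_k$, both with $\mathcal C=b$. By \eqref{res} for $p$, the difference $v=u-\mathring U$ satisfies
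\[
v(y)=\int_0^yG(y,t)\bigl(qv+q_0\mathring U+2\mathring A_{s+1}'f_s\bigr)(t)\,dt,
\]
where $G$ is the Cauchy kernel of the unperturbed equation. For $t\le y\le1/\Lambda$ we have $|G|+y|\partial_yG|\le Cy^{l+1}t^{-l}$, with an extra factor $1-\log(\Lambda t)$ if $l=-1/2$ \cite[Lemmas A.1, A.2]{KST}. Also $|\mathring U|+\Lambda^s|f_s|\le C(\Lambda y)^{l+1}$. Gronwall's inequality for $v/(\Lambda y)^{l+1}$ gives, at $y=1/\Lambda$,
\[
|v|+\Lambda^{-1}|v'|\le C\int_0^{1/\Lambda}t(1-\log\Lambda t)(|q_0|+\Lambda^{-s})\,dt\le C\Lambda^{\alpha-1}.
\]
By \eqref{Ek} the corresponding bound for $U-\mathring U$ is $C\Lambda^{\alpha-1}(1+\log R)$. Therefore
\begin{equation}\label{match}
|u-U|+\Lambda^{-1}|u'-U'|\le C\delta^{1-\alpha}\qquad\text{at }y=1/\Lambda.
\end{equation}

\emph{Step 3: the interval $[1/\Lambda,1]$.} Let $W^\pm=\sum_{k\le s}A_kf_k^\pm$ be built with $\mathcal C=\mathcal H^\pm$, so that $U=(W^++W^-)/2$. Let $\Phi$ be the matrix with columns $(W^\pm,\Lambda^{-1}W^{\pm\prime})^T$. By \eqref{Ek}, for $1\le k\le s$,
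\[
\Lambda^{-k}\bigl(|A_k|+\Lambda^{-1}|A_k'|\bigr)\le C(\Lambda^{-1}+\Lambda^{\alpha-1})\log(e\Lambda).
\]
Hence $\det\Phi=-2i\xi+o(1)$ as $\Lambda\to\infty$. For $\Lambda\ge\Lambda_0$ we thus have $\Phi=P\operatorname{diag}(e^{i\omega y},e^{-i\omega y})$, where $P$ and $P^{-1}$ are analytic in $\xi\in\Omega$ and uniformly bounded. For $\Lambda<\Lambda_0$, \eqref{blockest} is immediate, since $r_\delta(\Lambda\xi)$ is bounded in $\Omega$ and $\delta>1/\Lambda_0$.

Write $(u,\Lambda^{-1}u')^T=\Phi\mathbf c$. By \eqref{res},
\[
\mathbf c'=M(y)\mathbf c,\qquad M=\frac{2A_{s+1}'}{\Lambda}\,\Phi^{-1}\begin{pmatrix}0&0\\f_s^+&f_s^-\end{pmatrix}.
\]
Each entry of $M$ is the product of $\Lambda^{-s-1}A_{s+1}'$, a bounded analytic function of $\xi$, and one of $1$, $e^{\pm2i\Lambda y\xi}$. So $\|M(y)\|_R\le C|A_{s+1}'(y)|\min(y,\delta)^{s+1}$. By \eqref{Ekp},
\[
\int_{1/\Lambda}^1\|M\|_R\,dy\le C\sum_{h=1,\frac12,\frac14,\dots}h^{-\alpha-s}L(h)\min(h,\delta)^{s+1}\le C\delta^{1-\alpha},
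\]
because $s+\alpha>0$ and $\alpha<1$. By \eqref{match}, $\|\mathbf c(1/\Lambda)-(\frac12,\frac12)^T\|_R\le C\delta^{1-\alpha}$. Gronwall's inequality in the Banach algebra gives the same bound for $\mathbf c(1)$. Since $r_\delta=(\mathbf c_1-\frac12)W^++(\mathbf c_2-\frac12)W^-$ at $y=1$, this proves \eqref{blockest}.

For the last assertion take $s=0$, $p=0$. Then $\det\Phi=-2i\xi$ and $2A_1'=q$. Step 2 gives the bound $C\int_0^{1/\Lambda}y\tilde q$, and Step 3 gives $C\int_{1/\Lambda}^1|q|\min(y,\delta)$. Both are at most $C\varepsilon(\delta)$.
\end{proof}

\section{The remainder for a wave packet}

We use Schl\"afli's formula \cite[\S6.2]{Watson},
\begin{equation}\label{schl}
J_m(w)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(w\sin\theta-m\theta)}d\theta-S(w),\qquad
S(w)=\frac{\sin\pi m}\pi\int_0^\infty e^{-w\sinh t-mt}dt,
\end{equation}
in which $|S^{(j)}(w)|\le C_jw^{-j}(w+m)^{-1}$. Let $\|a\|_V$ denote the supremum of $|a|$ plus the variation of $a$.

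\begin{lemma}\label{vdc}
Let $z\ge1/4$, $m>0$, $\theta_0=\arccos\min(1,m/z)$ and $\eta=\max(\theta_0,z^{-1/3})$. For $j=0,1$,
\[
\Bigl|\int_{-\pi}^\pi a(\theta)\sin^j\theta\,e^{i(z\sin\theta-m\theta)}d\theta\Bigr|\le C\|a\|_Vz^{-1/2}\eta^{j-1/2}.
\]
\end{lemma}

\begin{proof}
By symmetry consider $[0,\pi]$. There the derivative of the phase $\varphi=z\sin\theta-m\theta$ is monotone, and we can use van der Corput's first and second derivative tests \cite[Ch.~VIII, \S1]{Stein}. For $\theta\ge3\eta/2$ we have $|\varphi'|\ge z(\cos\theta_0-\cos\theta)\ge cz\theta^2$. Summation over dyadic intervals gives $C\eta^{j-2}/z$, which suffices since $z\eta^3\ge1$.

On $[0,3\eta/2]$, if $\eta=z^{-1/3}$, the trivial bound $C\eta^{j+1}$ suffices. If $\eta=\theta_0$, use $|\varphi'|\ge cz\eta^2$ on $[0,\eta/2]$ and $|\varphi''|\ge cz\eta$ on $[\eta/2,3\eta/2]$.
\end{proof}

With \eqref{schl} this yields $|J_m^{(j)}(z)|\le Cz^{-1/2}\eta^{j-1/2}$. Hence $\sqrt z|J_m(z)|\le C$ for $z\ge2m\ge1$, and for $m\ge1$, $z>0$,
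\begin{equation}\label{bessel}
\sqrt z|J_m'(z)|\le C,\qquad\sqrt z|J_m(z)|\le Cm^{1/6},\qquad|\phi_m(z)|\le Cm^{-5/6}.
\end{equation}
The last bound is attained, since $J_m(m)\sim cm^{-1/3}$ \cite[\S8.2]{Watson}.

By a \emph{bump} we mean a smooth function supported in $I$, each derivative of which is bounded independently of $\Lambda,m,z,\tau$.

\begin{lemma}\label{packet}
Let $f(w)=\psi(w/\Lambda)e^{i\tau w}$, where $\psi$ is a bump, $\Lambda\ge1$ and $\tau\in\mathbb R$. Let $m\ge1$, $K\in\mathbb N$ and
\[
d=\min|\tau\pm1|,\qquad\rho^2=\Lambda\min(1+\Lambda d,\Lambda),\qquad\gamma=\min(1,\rho/m)^K.
\]
Denote by $\chi_\Lambda$ the indicator of $[\Lambda/4,4\Lambda]$. Then for $z>0$
\begin{align}
|c_m[f]|&\le C\gamma\min(\Lambda^{1/2},m),\label{pc}\\
|T_m[f](z)|&\le C\gamma\bigl(\chi_\Lambda(z)+\min(1,\Lambda/m^2)^{1/3}\bigr).\label{pT}
\end{align}
If $m^2\le\Lambda\le z/4$, then also $|T_m[f](z)|\le C\Lambda/z$.
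\end{lemma}

\begin{proof}
We first prove the estimates without the factor $\gamma$.

\emph{The coefficient.} Put $\hat\psi(t)=\int\psi(\xi)e^{it\xi}d\xi$. By \eqref{schl},
\[
\int fJ_m\,dw=\frac\Lambda{2\pi}\int_{-\pi}^\pi\hat\psi\bigl(\Lambda(\tau+\sin\theta)\bigr)e^{-im\theta}d\theta+O\Bigl(\frac\Lambda{\Lambda+m}\Bigr).
\]
The amplitude has bounded norm $\|\cdot\|_V$. Its $L_1$ norm is $O(\Lambda^{-1/2})$, because the set where $|\tau+\sin\theta|\le h$ has measure $O(h^{1/2})$. Integrating by parts once, or estimating directly, and treating $J_m'$ in the same way, we obtain
\begin{equation}\label{A}
\Bigl|\int fJ_m\Bigr|+\Bigl|\int fJ_m'\Bigr|\le C\Lambda^{1/2}\min(\Lambda^{1/2}/m,1).
\end{equation}
This gives \eqref{pc} without $\gamma$.

\emph{The case $z\notin(\Lambda/4,4\Lambda)$.} The factor $(z+\Lambda)^2/(z^2-w^2)$ can be absorbed into the bump, so by \eqref{A}
\[
|T_m[f](z)|\le C\frac{\Lambda\sqrt z\,\bigl(z|J_m(z)|+\Lambda|J_m'(z)|\bigr)}{(z+\Lambda)^2}\min(\Lambda^{1/2}/m,1).
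\]
For $z\ge2m$ the fraction is at most $C\Lambda/(z+\Lambda)$. This proves \eqref{pT} without $\gamma$ for such $z$, and also the last assertion. For $z<2m$ the fraction is at most $C+Cm^{1/6}\min(1,m/\Lambda)$ by \eqref{bessel}. It remains to note that
\[
m^{1/6}\min(1,m/\Lambda)\,\Lambda^{1/2}/m\le\min(1,\Lambda/m^2)^{1/3}.
\]

\emph{The case $z\in(\Lambda/4,4\Lambda)$.} For suitable bumps $\psi_0,\psi_1$,
\[
T_m[f](z)=zJ_m(z)I_1-zJ_m'(z)I_0,\qquad
I_j=\mathrm{p.v.}\!\int\frac{\psi_j(w/\Lambda)e^{i\tau w}J_m^{(j)}(w)}{z-w}\,dw.
\]
The function $a_j(t)=\mathrm{p.v.}\int\psi_j(w/\Lambda)e^{it(w-z)}(z-w)^{-1}dw$ satisfies $|a_j(0)|\le C$ and $|a_j'(t)|=\Lambda|\hat\psi_j(\Lambda t)|$. Thus $\|a_j\|_V\le C$. Insert \eqref{schl} into $I_j$. The term $S$ contributes $O(1/z)$. The other term is an integral of the type in Lemma \ref{vdc}, with amplitude $a_j(\tau+\sin\theta)$. So $|I_j|\le Cz^{-1/2}\eta^{j-1/2}$. The powers of $\eta$ cancel in both products, and $|T_m[f](z)|\le C$.

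\emph{The factor $\gamma$.} We may assume $m\ge16\rho$, and then $\Lambda\le m^2$. If $d\ge1$, then $\rho=\Lambda$. For $m'\ge m$ and $w\le2\Lambda$ we have $|J_{m'}(w)|\le(e\Lambda/m')^{m'}\le C\gamma2^{-m'}$, and both estimates follow from \eqref{cd}.

Let $d<1$. The symmetric operator $\mathcal L=\frac d{dw}w^2\frac d{dw}+w^2$ satisfies $\mathcal L\phi_m=(m^2-\frac14)\phi_m$. With $\xi=w/\Lambda$,
\[
\mathcal Lf=\bigl((1-\tau^2)\Lambda^2\xi^2\psi+2i\tau\Lambda\xi(\xi\psi)'+(\xi^2\psi')'\bigr)e^{i\tau w}.
\]
Hence $\mathcal L^Kf=\rho^{2K}\tilde f$, where $\tilde f$ has the same form as $f$ with another bump. It follows that
\[
c_{m+2k}[f]=\mu_kc_{m+2k}[\tilde f],\qquad\mu_k=\rho^{2K}\bigl((m+2k)^2-\tfrac14\bigr)^{-K}\le C\gamma,
\]
which proves \eqref{pc}. Put $t_k=c_{m+2k}[\tilde f]\phi_{m+2k}(z)$, $\tilde T_k=T_{m+2k}[\tilde f](z)$ and $\Delta_k=\mu_{k-1}-\mu_k$. By \eqref{cd}, $\sum_{i\ge k}t_i=\tilde T_k+t_k/2$, and summation by parts gives
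\[
T_m[f](z)=\mu_0\tilde T_0-\sum_{k\ge1}\Delta_k\tilde T_k-\frac12\sum_{k\ge1}\Delta_kt_k.
\]
The first two terms are at most $2\mu_0\sup|\tilde T_k|$ in total. The numbers $\Delta_k$ decrease to zero and $\Delta_1\le C\mu_0/m$. By Abel's inequality the last sum is at most
\[
\frac{C\mu_0}m\sup_k\bigl(|\tilde T_k|+|t_k|\bigr)\le C\mu_0\bigl(\sup_k|\tilde T_k|+\Lambda^{1/2}m^{-11/6}\bigr).
\]
Since $\Lambda^{1/2}m^{-11/6}\le(\Lambda/m^2)^{1/3}$, this proves \eqref{pT}.
\end{proof}

\section{Convergence rate for the regular solution}

\begin{theorem}\label{main}
Let $q\in\Q^{s,\alpha}$, $0\le\lambda\le l+1$ and $(\alpha,\lambda)\ne(1,0)$. If $\lambda$ is an integer, put $\bar\alpha=\alpha$. Otherwise assume $\alpha\ne0$ and put $\bar\alpha=\max(\alpha,0)$. Let
\[
\sigma_1=s+1+\lambda,\qquad\sigma_2=2-2\bar\alpha+2\lambda.
\]
Then for $N\ge2$, $0<x\le b$ and all complex $\omega$,
\begin{align}
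|u(\omega,x)-u_N^*(\omega,x)|&\le C|\omega x|^\lambda e^{|\im\omega|x}\bigl(N^{-\sigma_1}+N^{-\sigma_2}\bigr),\label{m1}\\
|u(\omega,x)-u_N(\omega,x)|&\le C|\omega x|^\lambda e^{|\im\omega|x}\bigl(N^{-\sigma_1}+N^{1/6-\sigma_2}\bigr),\label{m2}\\
|\beta_N(x)|&\le C\bigl(N^{1/2-\sigma_1}+N^{1-\sigma_2}\bigr).\label{m3}
\end{align}
In \eqref{m3} a factor $\log N$ is to be added if the two exponents coincide.
\end{theorem}

\begin{proof}
The remainders of $g=z^{-\lambda}(u-b_l)$ belong to $\mathcal B$. By the Phragm\'en--Lindel\"of principle in the two half-planes, it suffices to consider $\omega=z>0$. Since $g$ and each $\beta_n$ are bounded by \eqref{kst}, we may assume $N>s+\lambda$. Put $m=m_N$.

If $\alpha\le-s$, replace $\alpha$ by $1/8-s$. The new $\sigma_2$ either equals the old one or exceeds $\sigma_1+1/2$, so nothing is lost. Thus Proposition \ref{block} applies. For $\alpha=1$ we use its last assertion.

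For integer $\lambda$ let $r=r_{1/m^2}$. The relation
\begin{equation}\label{shift}
z^{-1}\phi_m=(\phi_{m-1}+\phi_{m+1})/(2m)
\end{equation}
shows that $z^{-k-\lambda}b_{l+k}(z)$, $k\ge1$, is a combination of the $\phi_{m_n}$ with $n<k+\lambda$. Hence $g$ and $z^{-\lambda}r$ have the same $N$-th coefficient and the same remainder. For non-integer $\lambda$ let $r=u-b_l$. In both cases \eqref{blockest} and \eqref{bk} give
\begin{equation}\label{r}
\|r\|_{\Lambda,R}\le C(R/\Lambda)^{1-\bar\alpha}+C\Lambda^{\bar\alpha-1}|\log(m^2R/\Lambda)|.
\end{equation}
The logarithm is needed only when $\lambda$ is an integer and $1-\alpha\in\{1,\dots,s\}$.

Choose a bump $\psi$ with $\sum_\Lambda\psi(w/\Lambda)=1$ for $w\ge1$, where $\Lambda=1,2,4,\dots$, and apply Lemma \ref{contour} to $w^{-\lambda}r(w)$. The piece not covered by this partition is supported in $[0,1]$ and is $O(\log m)$. By \eqref{cd} it contributes $O(2^{-m})$. On the block $\Lambda$ take
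\[
R=\min\bigl(\Lambda,\max(1,m^2/\Lambda)\bigr).
\]
By the definition of the norm, $w^{-\lambda}r(w)\psi(w/\Lambda)$ is $\Lambda^{-\lambda}$ times an integral of packets with $\tau=\pm1+t/\Lambda$, taken against measures $\mu_\pm$ with $\sum_\pm\int w_R\,d|\mu_\pm|\le2\|r\|_{\Lambda,R}$. For such a packet $\rho^2\le\Lambda\min(1+|t|,\Lambda)$. Fix $K\ge2\sigma_1+2$. In each of the ranges $\Lambda\le m$, $m\le\Lambda\le m^2$, $\Lambda\ge m^2$ we then have
\[
\gamma\le\min(1,\Lambda/m)^Kw_R(t)R^{-s-1}.
\]
Put $B_\Lambda:=\Lambda^{-\lambda}R^{-s-1}\min(1,\Lambda/m)^K\|r\|_{\Lambda,R}$. Lemma \ref{packet} yields
\begin{align}
|\beta_N|&\le C2^{-m}+C\sum_\Lambda B_\Lambda\min(\Lambda^{1/2},m),\label{s1}\\
z^{-\lambda}|u-u_N^*|&\le C2^{-m}+C\sup_\Lambda B_\Lambda+C\sum_\Lambda B_\Lambda\min(1,\Lambda/m^2)^{1/3}.\label{s2}
\end{align}
By \eqref{r},
\[
B_\Lambda\le C\begin{cases}
m^{-\sigma_1}\Lambda/m,&\Lambda\le m,\\
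\Lambda^{\bar\alpha-1-\lambda}(\Lambda/m^2)^{s+\bar\alpha},&m\le\Lambda\le m^2,\\
\Lambda^{-\sigma_2/2}\bigl(1+\log(\Lambda/m^2)\bigr),&\Lambda\ge m^2.
\end{cases}
\]
The middle expression is a power function of $\Lambda$, equal to $m^{-\sigma_1}$ at $\Lambda=m$ and to $m^{-\sigma_2}$ at $\Lambda=m^2$. Outside this range the bounds decrease geometrically, as $\sigma_2>0$. So each sum is bounded by its terms at $\Lambda=m$ and $\Lambda=m^2$, with a factor $\log m$ if these two are equal.

For \eqref{s1} this is \eqref{m3}. In the sum in \eqref{s2} the two terms are $m^{-1/3-\sigma_1}$ and $m^{-\sigma_2}$, and a possible logarithm is absorbed by $m^{-\sigma_1}$. This proves \eqref{m1}. Finally, $u_N-u_N^*=\frac12z^\lambda\beta_N\phi_m$, so \eqref{m2} follows from \eqref{m1}, \eqref{m3} and \eqref{bessel}.
\end{proof}

\begin{theorem}\label{conv}
Let $\lambda=0$. Under the condition \eqref{cond} alone, $\E_N^*\to0$. If $x^{11/12}\tilde q\in L_1(0,b)$, then also $\E_N\to0$.
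\end{theorem}

\begin{proof}
The function $\varepsilon(\delta)$ of $q_x$ is at most $\int_0^b\tilde q\min(y,b\delta)\,dy$, so the limits below are uniform in $x$. Repeat the preceding proof with $s=0$ and $r=u-b_l$. Now
\[
B_\Lambda\le C\min(1,\Lambda/m)^K\,\varepsilon(R/\Lambda)/R.
\]
The blocks $\Lambda\le m$ contribute $O(1/m)$. The blocks $m\le\Lambda\le m^2$ contribute at most $C\sum\varepsilon(R^2/m^2)/R$, where $R\ge1$ runs over a geometric progression. This tends to zero by dominated convergence.

Let $X$ be the least dyadic number with $X\ge4\max(m^2,z)$. The blocks $m^2\le\Lambda\le z/4$ contribute at most $C\varepsilon(m^{-2})\sum\Lambda/z\le C\varepsilon(m^{-2})$, by the last assertion of Lemma \ref{packet}. The remaining blocks with $\Lambda\le X$ are bounded in number, and each contributes $O(\varepsilon(m^{-2}))$. What is left of the partition of unity is a superposition, of bounded total mass, of indicators of $(X',\infty)$ with $X\le X'\le2X$. By \eqref{tail}, \eqref{kst} and the bounds for $J_m$, it contributes $O(\varepsilon(m^{-2}))$. Hence $\E_N^*\to0$.

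If $x^{11/12}\tilde q\in L_1$, then $\varepsilon(\delta)=o(\delta^{1/12})$. In \eqref{s1} the terms with $\Lambda\le m$ sum to $O(m^{-1/2})$. The others are at most
\[
Cm^{5/6}\min(\Lambda/m^2,m^2/\Lambda)^{1/12}\,\delta^{-1/12}\varepsilon(\delta),\qquad\delta=R/\Lambda.
\]
By dominated convergence $\beta_N=o(N^{5/6})$, and \eqref{bessel} gives $\E_N\to0$.
\end{proof}

\begin{remark}
The constants depend on $q$ only through a bound for its norm. By mollification, Theorem \ref{main} therefore extends to $s\ge1$ with $q_0^{(s)}$ a measure. For $q=1+(x-\pi/2)_+^2$, integer $l$ and $\lambda=l+1$, we may take $s=3$, and \eqref{m3} gives $\beta_N=O(N^{-l-9/2})$. These are the exponents $7.5$ and $9.5$ observed numerically in \cite[Section 3]{KShT} for $l=3$ and $l=5$.
\end{remark}

\section{Asymptotics of the coefficients and sharpness}\label{sec6}

For $\re\kappa>-2$ put
\[
\Gamma_\kappa:=\frac{\Gamma(1+\kappa/2)\,\Gamma(\nu+1+\kappa/2)}{\Gamma(-\kappa/2)\,\Gamma(\nu-\kappa/2)}.
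\]
This number vanishes only if $\kappa/2$ or $\kappa/2-\nu$ is a non-negative integer. In particular, for an integer $\kappa\ge0$ it vanishes exactly when $x^\kappa\in\Pl$. Also $\Gamma_{-1}=1$ and $\Gamma_1=-l(l+1)/4$.

\begin{proposition}\label{asym}
Let $q=p+ax^\kappa+x^{\kappa+1}q_1$, where $p\in\Pl$, $a\in\mathbb C$, $\re\kappa>-2$ and $q_1\in C^\infty[0,b]$. For $\lambda=0$ and every $x\in(0,b]$,
\begin{equation}\label{lim}
\lim_{n\to\infty}(-1)^nn^{2\kappa+3}\beta_n(x)=a\Gamma_\kappa x^{\kappa+2}.
\end{equation}
If $a\Gamma_\kappa\ne0$, then $\limsup n^{2\re\kappa+3+2\lambda}|\beta_n(x)|>0$ for every integer $\lambda\in[0,l+1]$.
\end{proposition}

\begin{proof}
Let $\alpha=-1-\re\kappa$ and take $s$ large. By \eqref{m3} the functions $q\mapsto n^{2\kappa+3}\beta_n(x)$ are uniformly bounded on bounded subsets of $\Q^{s,\alpha}$. They are analytic, and hence equicontinuous. Approximating $q_1$ in $C^s$ by polynomials, we reduce to a finite sum $q=\sum a_jx^{\kappa_j}$. By Vitali's theorem it then suffices to check \eqref{lim} for each Taylor coefficient with respect to the variables $a_j$.

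By \eqref{shift}, $u=\sum_nv_n(x)b_{l+2n}(\omega x)$, where
\[
v_n=\delta_{n0}+\frac{\beta_n}{2m_n}+\frac{\beta_{n-1}}{2m_{n-1}},\qquad\beta_{-1}=0.
\]
Put $M=\nu+2n$ and $d_n=(-1)^nv_n/M$ for $n\ge1$. Since $\beta_n/m_n\to0$,
\begin{equation}\label{sumd}
(-1)^n\beta_n=-2m_n\sum_{j>n}(\nu+2j)d_j.
\end{equation}
Substitute the series into \eqref{eq}. This is legitimate because each power of $\omega$ involves finitely many terms. Use $2MJ_M/z=J_{M-1}+J_{M+1}$ and $2J_M'=J_{M-1}-J_{M+1}$, and for $n=0$ use $zJ_\nu'=\nu J_\nu-zJ_{\nu+1}$. With $\vartheta=x\,d/dx$ and $\mathcal N_t=(\vartheta+t)^2-\nu^2-x^2q$, we obtain
\begin{equation}\label{recd}
\mathcal N_\nu v_0=0,\qquad\mathcal N_{\nu+2}d_1=-4\vartheta v_0,\qquad\mathcal N_{M+2}d_{n+1}=\mathcal N_{-M}d_n\quad(n\ge1).
\end{equation}
By scaling, the coefficient of a monomial $\prod a_j^{k_j}$ in $d_n$ has the form $\hat d_nx^{2H}$, where $2H=\sum k_j(\kappa_j+2)$. The last equation in \eqref{recd} becomes
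\begin{equation}\label{hyper}
\hat d_{n+1}=\frac{(n-H)(n+\nu-H)}{(n+1+H)(n+1+\nu+H)}\,\hat d_n+F_n.
\end{equation}
Here $F_n$ is $O(n^{-2})$ times a fixed linear combination of the numbers $\hat d_n,\hat d_{n+1}$ belonging to monomials of lower degree. The fraction equals $1-(4H+2)/n+O(n^{-2})$.

For the monomial $a$ itself, $H=h:=1+\kappa/2$ and $F_n=0$. The first two equations in \eqref{recd} give $\hat v_0=1/(4h(h+\nu))$ and $\hat d_1=-1/\bigl(2(h+\nu)(h+1)(h+\nu+1)\bigr)$. Hence, for large $n$,
\[
\hat d_n=-\frac{h\Gamma_\kappa}2\,\frac{\Gamma(n-h)\Gamma(n+\nu-h)}{\Gamma(n+1+h)\Gamma(n+1+\nu+h)}
=-\frac{h\Gamma_\kappa}2\,n^{-4h-2}(1+o(1)).
\]
By \eqref{sumd} the corresponding part of $(-1)^n\beta_n$ is $(\Gamma_\kappa+o(1))x^{2h}n^{1-4h}$, and $1-4h=-2\kappa-3$.

We show by induction on the degree that $\hat d_n=o(n^{-4\re h-2})$ for every other monomial. If the monomial involves only coefficients of $p$, then $\hat d_n$ decays faster than any power, by Theorem \ref{main} and Cauchy's estimates. Otherwise $\re H>\re h$, and $F_n=O(n^{-4\re h-4})$ by the induction hypothesis. Solving \eqref{hyper} gives
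\[
\hat d_n=O\bigl((n^{-4\re H-2}+n^{-4\re h-3})\log n\bigr),
\]
as required. Together with \eqref{sumd} this proves \eqref{lim}.

For the last assertion, indicate $\lambda$ by a superscript. By \eqref{shift}, $\beta_n^{\lambda+1}=\beta_n^\lambda/(2m_n)+\beta_{n-1}^\lambda/(2m_{n-1})$, whence $|\beta_n^\lambda|\le2m_n\sum_{j>n}|\beta_j^{\lambda+1}|$. If the assertion failed for $\lambda+1$, it would therefore fail for $\lambda$. It holds for $\lambda=0$ by \eqref{lim}.
\end{proof}

Formula \eqref{qx} is the case $\kappa=1$ of \eqref{lim}.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For all $\lambda,s,\alpha$, the suprema of $\E_N$ and of $\E_N^*$ over the unit ball of $\Q^{s,\alpha}$ are at least $cN^{-\sigma_1}$.
\item For integer $\lambda$ and $\alpha<1$ there is a potential, belonging to $\Q^{s,\alpha}$ for all $s$, such that $\limsup N^{\sigma_2-1/6}\E_N>0$ and $\limsup N^{\sigma_2}\E_N^*>0$.
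\item For $\lambda=0$ and $q=x^{-23/12}$ there is no $x$ at which the series \eqref{series} converges uniformly in $\omega>0$. So the exponent $11/12$ in Theorem \ref{conv} cannot be increased.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Fix a smooth $\chi\ge0$, $\chi\not\equiv0$, supported in $(0,1)$. Let $\omega_0=Am_N$ with a large constant $A$. The potentials $\zeta\omega_0^{-s}\chi(y)e^{2i\omega_0y}$, $|\zeta|\le c$, lie in the unit ball. By Cauchy's estimate in $\zeta$, it suffices to bound from below the error of the term linear in $\zeta$. This term is $\omega_0^{-s}g_1$, where
\[
g_1(\omega)=\frac{\omega^{-\lambda}}{2i\omega}\int_0^1\bigl(\mathcal H_l^+(\omega)\mathcal H_l^-(\omega y)-\mathcal H_l^-(\omega)\mathcal H_l^+(\omega y)\bigr)b_l(\omega y)\chi(y)e^{2i\omega_0y}\,dy.
\]
At $\omega=\omega_0$ only the term with $\mathcal H_l^-(\omega y)^2$ does not oscillate, so $|g_1(\omega_0)|\ge c\omega_0^{-1-\lambda}$. Integration by parts gives, for any $K$ and all $\omega>0$,
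\[
|g_1(\omega)|\le C(1+\omega)^{-1-\lambda}\bigl((1+|\omega-\omega_0|)^{-K}+\omega_0^{-K}\bigr).
\]
Thus $\|g_1\|_{L_2(0,\infty)}\le C\omega_0^{-1-\lambda}$. The functions $\sqrt{4m_n/\pi}\,\phi_{m_n}$ are orthonormal, and $|\phi_{m_n}(\omega_0)|\le C/\omega_0$ for $n\le N$. By the inequalities of Bessel and Cauchy--Schwarz, both truncated sums for $g_1$ at $\omega_0$ are at most $C\omega_0^{-1-\lambda}m_N/\omega_0$. For large $A$ this is less than $|g_1(\omega_0)|/2$.

2. Take $q=x^\kappa$ with $\kappa=-1-\alpha+i$, so that $\Gamma_\kappa\ne0$. By Proposition \ref{asym}, $\limsup N^{\sigma_2-1}|\beta_N|>0$. With $m=m_N$ we have
\[
\E_N+\E_{N-1}\ge|\beta_N\phi_m(m)|\ge c|\beta_N|N^{-5/6},
\]
which gives the first claim. Next, $2(\E_N^*+\E_{N+1}^*)\ge\sup|D|$, where $D=\beta_N\phi_m+\beta_{N+1}\phi_{m+2}$. By orthogonality, $\|D\|_{L_2}^2\ge c(|\beta_N|^2+|\beta_{N+1}|^2)/m$. Since $|\phi_m(z)|\le C/z$ for $z\ge2m$, at least half of this comes from an interval $(0,Am)$ with $A$ fixed. So $\sup|D|\ge c|\beta_N|/m$, which gives the second claim.

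3. By \eqref{lim}, $|\beta_n(x)|\sim c(x)n^{5/6}$ with $c(x)>0$. The term $\beta_n(x)\phi_{m_n}(\omega x)$ at $\omega x=m_n$ does not tend to zero.
\end{proof}

\begin{remark}
For non-integer $\lambda$ we have proved only the sharpness of $\sigma_1$. The restriction $\sigma_2\le2+2\lambda$ in that case corresponds to the saturation of the coefficients at $n^{-2l-3}$ found in \cite[Remark 4.6]{KTC}.
\end{remark}

\section{Smooth and analytic potentials}

Call $q\in C^\infty[0,b]$ \emph{admissible} if all its Taylor polynomials at zero belong to $\Pl$. For non-integer $l$ this means that all odd derivatives vanish at zero. For integer $l$ it means that $q'(0)=q'''(0)=\dots=q^{(2l-1)}(0)=0$, the condition for the absence of logarithms familiar from \cite{DG}.

\begin{theorem}\label{smooth}
Let $\lambda$ be an integer and $q\in C^\infty[0,b]$.
\begin{enumerate}
\item The error $\E_N$ decays faster than any power of $N$ if and only if $q$ is admissible.
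\item If $x^\kappa$ is the first power outside $\Pl$ in the Taylor series of $q$, and $\lambda=0$, then $\E_N$ is of exact order $N^{-2\kappa-23/6}$.
\item If $q$ is admissible and analytic in a neighborhood of $[0,b]$, then $\E_N=O(\varrho^{-N})$ for some $\varrho>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
An admissible potential belongs to all the classes $\Q^{s,\alpha}$, and Theorem \ref{main} applies. Otherwise Proposition \ref{asym} applies with $a\Gamma_\kappa\ne0$, and the coefficients do not decay faster than a power. This proves 1. In the case 2, $q\in\Q^{s,-1-\kappa}$ for all $s$. The upper bound is \eqref{m2}. The lower bound follows from \eqref{lim}, \eqref{m1} and $\E_N\ge\frac12|\beta_N\phi_m(m)|-\E_N^*$.

In the case 3 we can write $q=\sum_{j\ge0}p_j$, with $p_j\in\Pl$, $\deg p_j\le j$ and $\max_{[0,b]}|p_j|\le C\varrho_1^{-j}$, $\varrho_1>1$. For non-integer $l$, use the Chebyshev series of the even extension of $q$. For integer $l$, use that of $x^{-2l-1}(q-p)$, where $p$ is the Taylor polynomial of degree $2l$.

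Fix $\varrho\in(1,\varrho_1)$ and consider the potentials $\sum\zeta^{j+2}p_j$, $|\zeta|\le\varrho$. Solve \eqref{rec} in formal powers of $\zeta$ with $A_k=y^kB_k$. By induction, the coefficient of $\zeta^i$ in $B_k$ belongs to $\Pl$ and has degree at most $i-2k$. So it vanishes for $k>i/2$. By \eqref{res} and the uniqueness of the regular solution, the coefficient of $\zeta^i$ in $u-b_l$ is a combination of the functions $\omega^{-k}b_{l+k}$ with $1\le k\le i/2$. By \eqref{shift}, $u-u_N$ thus has a zero of order at least $2(N-\lambda)$ at $\zeta=0$. By Theorem \ref{main}, $(\omega x)^{-\lambda}(u-u_N)$ is uniformly bounded for $|\zeta|\le\varrho$ and $\omega>0$. The Schwarz lemma at $\zeta=1$ completes the proof.
\end{proof}

\begin{remark}
For $q(x)=x$ and $l\ne0$, Theorem \ref{smooth} contradicts \cite[Proposition 4.5]{KTC} (for integer $l$) and the estimates of \cite[Section 3]{KT} for large $p$. Both rely on a form of \eqref{rec} in which $B_k'(x)/x$ is replaced by $(B_k'(x)-B_k'(0))/x$. This is correct for even potentials but not in general. For an arbitrary $q\in W_1^s[0,b]$ and $\lambda=0$, the valid statement is $\E_N=O(N^{-\min(s+1,\,35/6)})$.

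It is shown in \cite{KT} that the transmutation kernel is
\[
K(x,t)=\frac{t^{l+1}}{x^{l+2}}\sum_{n\ge0}\beta_n(x)P_n^{(\nu,0)}\Bigl(1-\frac{2t^2}{x^2}\Bigr),\qquad\lambda=0,
\]
and it is conjectured there that $t^{-l-1}K(x,t)$ is a $C^\infty$ function of $x^2-t^2$ for sufficiently smooth potentials. The sum of a Jacobi series is $C^\infty$ on the closed interval exactly when its coefficients decay faster than any power. Hence, for $q\in C^\infty[0,b]$, this smoothness on $0\le t\le x$ holds if and only if $q$ is admissible.
\end{remark}

\end{document}
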